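\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\M}{\R^{2\times 2}}
\newcommand{\Ms}{\R^{2\times 2}_{\mathrm{sym}}}
\newcommand{\GY}{\mathbf{GY}}
\newcommand{\Lam}{\mathbf{Lam}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Wrm}{\mathrm{W}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dpr}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\textit{#1}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\conv}{conv}
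\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}

\title[Rotations under strain constraints]{Characterization of rotations in planar\\ Young measures with constrained strain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the distribution of the infinitesimal rotation in a planar gradient Young measure whose strain is confined to an arbitrary compact set $K$. Its monotone rearrangement is shown to lie in $\BMO(0,1)$, with norm at most an explicit number $R(K)$, which is optimal for every $K$. If $K$ is isotropic, this condition characterizes the possible distributions, and all of them are produced by laminates. The proof rests on a truncation procedure that loses no constant. As an application we find, for every norm on the strains, the best constants in the weak-$\Lrm^1$ Korn inequality in BD and in the $\Lrm^p$ Korn inequality for $1<p\le 2$.

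\medskip
\noindent\textsc{MSC (2020):} 49J45 (primary); 35A23, 42B35, 74B05.

\noindent\textsc{Keywords:} Young measures, laminates, Korn's inequality, BD, BMO.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of Kinderlehrer \& Pedregal~\cite{KP} for gradients and of De~Philippis \& Rindler~\cite{DPR} for symmetric gradients describe Young measures by Jensen's inequality for all (symmetric-)quasiconvex integrands. To extract a concrete statement from them one has to know these integrands, and very few are known. One would therefore like to replace Young measures by \emph{laminates}, which are built by repeated splitting along rank-one lines. For symmetric gradients this is impossible in three dimensions~\cite{CDD,Gammer}. In the plane it is an open case of Morrey's problem.

A basic test question is how much a body can rotate if its strain is restricted. It goes back to John~\cite{John}, and it led John \& Nirenberg~\cite{JN} to the space BMO: bounded strain does not force bounded rotation, but it does force exponential integrability. For planar bi-Lipschitz maps the optimal exponent was found by Astala, Iwaniec, Prause \& Saksman~\cite{AIPS}. At the other endpoint, in the space BD of functions of bounded deformation, the rotation is in general only in weak $\Lrm^1$, see~\cite{ACDM,CFM}. Best constants in Korn's inequality for the Euclidean norm were studied by Cassese~\cite{Cassese}, who related them to the Iwaniec conjecture, now a theorem~\cite{Agazzi}. These sharp results concern isotropic constraints, whereas the constraints of crystal plasticity and of martensitic transformations are anisotropic, and often not convex.

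Let us fix some notation; details are in Section~\ref{sc:setup}. We decompose $A\in\M$ into its \emph{strain} and its \emph{rotation},
\[
 A=e(A)+\omega(A)J,\qquad e(A)\in\Ms,\quad \omega(A)\in\R,\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
For a nonempty compact set $K\subset\Ms$, let $\GY(K)$ be the set of homogeneous $\Wrm^{1,2}$-gradient Young measures $\nu$ with $e(A)\in K$ for $\nu$-almost every $A$, and let $\Lam(K)\subset\GY(K)$ be the laminates among them. For instance, $\GY(K)$ contains the distribution of $Du$ whenever $u\in\Wrm^{1,2}$ has affine boundary values and $e(Du)\in K$ almost everywhere. Define $R(K)\ge0$ by
\begin{equation}\label{eq:R}
 R(K)^2:=\max_\mu\biggl\{\det\int e\dd\mu(e)-\int\det e\dd\mu(e)\biggr\},
\end{equation}
where $\mu$ ranges over \emph{all} probability measures on $K$. We write $\omega_\nu^*$ for the nondecreasing function on $(0,1)$ that has the same distribution as $\omega$ has under $\nu$. Finally,
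\[
 \|\psi\|_{\BMO}^2:=\sup_{I}\frac1{|I|}\int_I|\psi-\psi_I|^2,
\]
where $I$ ranges over the subintervals of $(0,1)$ and $\psi_I$ is the mean of $\psi$ on $I$.

The main result reads as follows.

\begin{theorem}\label{thm:main}
Let $K\subset\Ms$ be nonempty and compact.
\begin{enumerate}[(i)]
\item Every $\nu\in\GY(K)$ satisfies $\|\omega_\nu^*\|_{\BMO}\le R(K)$.
\item There is $\nu\in\Lam(K)$ with
\[
 \omega_\nu^*(s)=R(K)\Bigl(\log\frac1{1-s}-1\Bigr),
\]
and for this $\nu$ equality holds in~(i).
\item Suppose that $K$ is isotropic, that is, $QKQ^T=K$ for all $Q\in\mathrm{SO}(2)$. Then a nondecreasing $\psi\in\Lrm^2(0,1)$ equals $\omega_\nu^*$ for some $\nu\in\GY(K)$ if and only if $\|\psi\|_{\BMO}\le R(K)$. In this case $\nu$ can be chosen in $\Lam(K)$.
\end{enumerate}
\end{theorem}

Thus every distributional inequality for BMO on an interval transfers to the rotation with no loss in the constant. For example, Slavin \& Vasyunin~\cite{SV} proved that $\int_0^1\exp\psi\le \exp(-r)/(1-r)$ if $\psi$ has mean zero and $\|\psi\|_{\BMO}\le r<1$. Together with~(i) and~(ii) this gives, for $R=R(K)$, $\kappa\ge0$ and $\bar\omega=\int\omega\dd\nu$,
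\begin{equation}\label{eq:JN}
 \max_{\nu\in\GY(K)}\int \exp\bigl(\kappa(\omega-\bar\omega)\bigr)\dd\nu=
 \begin{cases}\dfrac{\exp(-\kappa R)}{1-\kappa R}&\text{if }\kappa R<1,\\[2mm] +\infty&\text{otherwise.}\end{cases}
\end{equation}
No convexity of $K$ is required, and the quasiconvex hull of $K$, which is in general unknown, does not enter. If $K$ consists of trace-free strains, then $R(K)$ is its circumradius for the Euclidean norm $\sqrt{-\det}$. For three wells at the vertices of an equilateral triangle it is strictly larger than the value for any two of them.

The proof of~(i) goes through a family of Jensen-type inequalities, one for each nonnegative sublinear function $h$ with $h^2\ge4\det$, see Corollary~\ref{cor:jensen}. If $h$ is twice the modulus of the conformal part, the integrand is the one introduced by Burkholder and by \v Sver\'ak (see~\cite{BMS}), whose quasiconvexity was proved in~\cite{Agazzi}. That case is enough for the upper bound when $K$ is isotropic. For general $h$ we first construct, by a monotone flow, an elliptic curve of matrices adapted to $h$, see Lemma~\ref{lem:cone}. The integrands attached to such curves are Sz\'ekelyhidi's separating functions~\cite{Sz,FS}. Guerra~\cite{Guerra} proved their quasiconvexity for Hessians, and an extension to all gradients is announced, without proof, in~\cite{Agazzi}. We claim no priority for that statement. The case needed here is proved in full in Section~\ref{sc:trunc}, using an obstacle problem for a potential with values in a curved cone, whereas~\cite{Agazzi} projects one component of the map onto the Lipschitz functions.

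The laminate in~(ii) is a staircase in the sense of Faraco~\cite{Faraco}, see also~\cite{CFM}. The construction for~(iii) lifts to matrices the interval splittings used in the Bellman function theory of BMO~\cite{SV,SZ}.

We stress that Morrey's problem for planar symmetric gradients is not settled here. Theorem~\ref{thm:main} describes the rotation and not the joint distribution of strain and rotation. Moreover, for anisotropic $K$ it gives the optimal bound and an extremal distribution, but not the list of all distributions.

As an application of the same Jensen-type inequalities, in Theorem~\ref{thm:korn} we determine the best constants in Korn's inequality in BD and in $\Wrm^{1,p}$, $1<p\le2$, for an arbitrary norm on the strains.

\section{Setup and preliminary results}\label{sc:setup}

\subsection{Matrices}
We use the Frobenius norm $|A|$ and the bilinear form
\[
 \dpr{A,B}:=A:\cof B=\det(A+B)-\det A-\det B.
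\]
Note that $\dpr{A,A}=2\det A$, $|\dpr{A,B}|\le|A||B|$ and $\det A=\det e(A)+\omega(A)^2$. Identifying $\R^2$ with $\mathbb{C}$, we write $A=(z,w)=(z(A),w(A))$ if $A\xi=z\xi+w\bar\xi$. Then
\[
 \det A=|z|^2-|w|^2,\qquad \dpr{A,A'}=2(z\cdot z'-w\cdot w'),\qquad \cof A=(z,-w).
\]
Integrals without a specified domain or measure are over $\T=\R^2/\mathbb{Z}^2$. For a matrix field $\Xi=(z,w)\in\Wrm^{1,2}(\T;\M)$ set
\begin{equation}\label{eq:D}
 \Dcal\Xi:=\Div\cof\Xi=(\partial_1+\mathrm{i}\partial_2)z-(\partial_1-\mathrm{i}\partial_2)w,
\end{equation}
so that $\int\dpr{D\varphi,\Xi}=-\int\varphi\cdot\Dcal\Xi$ for $\varphi\in\Wrm^{1,2}(\T;\R^2)$. We also use that
\begin{equation}\label{eq:degree}
 \int b(\varphi)\det D\varphi=0\qquad\text{for bounded continuous } b\colon\R^2\to\R.
\end{equation}
For smooth $\varphi$ this says that the degree vanishes, and the general case follows by approximation.

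\subsection{Young measures and laminates}
We equip the probability measures on $\M$ that have a finite second moment with the quadratic Wasserstein metric. Convergence then means convergence of the integrals of all continuous functions with at most quadratic growth. The class $\GY$ of \emph{homogeneous $\Wrm^{1,2}$-gradient Young measures} is the closure of the set of distributions of $A_0+D\varphi$, where $A_0\in\M$ and $\varphi\in\Wrm^{1,2}(\T;\R^2)$. It is invariant under the maps $A\mapsto A_1+PA$ with $A_1,P\in\M$. Writing $[\nu]$ for the barycenter, we have
\begin{equation}\label{eq:null}
 \int\det A\dd\nu(A)=\det[\nu],\qquad \nu\in\GY.
\end{equation}

A \emph{laminate of finite order} is obtained from a Dirac mass by finitely many splittings, in each of which an atom is replaced by two atoms with the same total mass and barycenter that differ by a matrix of rank one. Such a measure $\nu$ is a limit of distributions of $[\nu]+D\varphi_j$ with $(\varphi_j)$ bounded in $\Wrm^{1,\infty}_0((0,1)^2;\R^2)$, see~\cite{Mueller}. Hence the closure $\Lam$ of the laminates of finite order is contained in $\GY$. We call its elements \emph{laminates}.

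\subsection{A criterion for bounded mean oscillation}
For monotone functions the BMO-norm is controlled by the tails.

\begin{lemma}\label{lem:bmo}
Let $R\ge0$ and let $\psi\in\Lrm^2(0,1)$ be nondecreasing, with $\int_0^1\psi^2\le R^2$. Assume that, for both choices of sign,
\begin{equation}\label{eq:tails}
 \int_0^1(\pm\psi-\tau)_+\,(\pm\psi-\tau-2R)\le0\qquad\text{for all }\tau\ge-R.
\end{equation}
Then $\|\psi\|_{\BMO}\le R$.
\end{lemma}

\begin{proof}
Let $I=(\alpha,\beta)$ and suppose first that $\tau:=\psi(\alpha+)\ge-R$. The function $q:=(\psi-\tau)_+(\psi-\tau-2R)$ vanishes on $(0,\alpha)$. By monotonicity, either $q\le0$ on $I$ or $q\ge0$ on $(\beta,1)$. In both cases $\int_Iq\le0$, in the second by~\eqref{eq:tails}. On $I$ we have $q=(\psi-\tau-R)^2-R^2$, so the variance of $\psi$ on $I$ is at most $R^2$. The case $\psi(\beta-)\le R$ is symmetric. In the remaining case $|\psi|>R$ almost everywhere outside $I$, and hence $\int_I\psi^2\le R^2|I|$.
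\end{proof}

\subsection{Elliptic cones}
The next lemma is a separation theorem between a convex set and the non-convex set $\{\det\ge1\}$. Its proof uses a flow that preserves a quadratic cone, a device familiar from the work of Smith~\cite{Smith} on differential equations.

\begin{lemma}\label{lem:cone}
Let $\mathcal{C}\subset\M$ be compact and convex, with $0$ in its interior and $\det<1$ on $\mathcal{C}$. Then there are $k,\theta\in(0,1)$ and a positively $1$-homogeneous, $k$-Lipschitz map $H\colon\R^2\to\R^2$, smooth away from $0$, such that $\Psi(z):=(z,H(z))$ satisfies
\begin{equation}\label{eq:sep}
 \dpr{A,\Psi(z)}\le2\theta\sqrt{\det\Psi(z)}\qquad\text{for all }A\in \mathcal{C},\ z\in\R^2.
\end{equation}
\end{lemma}

\begin{proof}
Convex bodies with smooth support function are dense, see~\cite[Section~3.4]{Schneider}. After enlarging $\mathcal{C}$ slightly we may thus assume that
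\[
 N(B):=\max_{A\in \mathcal{C}}\dpr{A,B}
\]
is smooth away from $0$, and that $\det\le\kappa$ on $\mathcal{C}$ with $\kappa\in(0,1)$. For $B\neq0$ let $A(B)\in \mathcal{C}$ be the unique maximizer, and put
\[
 F(B):=\tfrac14N(B)^2,\qquad X(B):=\tfrac12N(B)A(B),\qquad X(0):=0.
\]
Then $F$ is convex, $DF(B)=\dpr{X(B),\cdot\,}$, and $F\ge c\det$ for some $c>0$. The field $X$ is positively $1$-homogeneous and smooth away from $0$, hence Lipschitz. Let $\Phi_t$ be its flow.

Along $B_t:=\Phi_t(z,0)$ we have
\[
 \frac{\mathrm{d}}{\mathrm{d}t}\det B_t=\dpr{X,B_t}=2F,\qquad
 \frac{\mathrm{d}}{\mathrm{d}t}F(B_t)=2\det X\le2\kappa F.
\]
So $F-\kappa\det$ is nonincreasing, while $\det B_t\ge\exp(2ct)|z|^2$. It follows that
\[
 F(B_t)\le\kappa\det B_t+C|z|^2\le\bigl(\kappa+C\exp(-2ct)\bigr)\det B_t.
\]
Fix $t$ so large that $\theta^2:=\kappa+C\exp(-2ct)<1$. Then $N\le2\theta\sqrt{\det}$ on the cone $S:=\Phi_t(\R^2\times\{0\})$.

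It remains to show that $S$ is a graph. For two trajectories the convexity of $F$ gives
\[
 \frac{\mathrm{d}}{\mathrm{d}t}\det(B_t-B_t')=\dpr{X(B_t)-X(B_t'),B_t-B_t'}\ge0.
\]
Since $\Phi_t$ is Lipschitz, we obtain $\det(B_t-B_t')\ge|z-z'|^2\ge c'|B_t-B_t'|^2$ with $c'>0$. Hence $|w(B_t-B_t')|\le k|z(B_t-B_t')|$ for some $k<1$, and $z\mapsto z(B_t)$ is a bi-Lipschitz map of $\R^2$ into itself. It is onto by invariance of domain, and it is a diffeomorphism away from $0$. Thus $S$ is the graph of a map $H$ with the stated properties.
\end{proof}

\section{Truncation without loss}\label{sc:trunc}

A function $h\colon\M\to[0,\infty)$ is called \emph{admissible} if it is convex, positively $1$-homogeneous, and satisfies $h^2\ge4\det$. We call it \emph{strictly admissible} if in addition $h>0$ and $h^2>4\det$ away from $0$.

\subsection{The truncated map}

\begin{proposition}\label{prop:trunc}
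Let $h$ be strictly admissible, let $h(A_0)\le2$, and let $u-A_0x\in\Wrm^{1,2}(\T;\R^2)$. Then there are a map $v$ with $v-A_0x\in\Wrm^{1,2}(\T;\R^2)$ and a measurable set $U\subset\T$ such that
\[
 \det Dv\le1\ \text{ a.e.},\qquad Dv=Du\ \text{ a.e.\ outside }U,\qquad \int_Uh(Du)\ge2|U|.
\]
\end{proposition}

The set $U$ will be the non-coincidence set of an obstacle problem. In the flat case $H=0$ this problem is a vectorial form of partial balayage~\cite{GS}.

\begin{proof}
Apply Lemma~\ref{lem:cone} to $\mathcal{C}=\{h\le2\}$, and set
\[
 \rho(z):=\sqrt{\det\Psi(z)},\qquad \Gamma(z):=\Psi(z)/\rho(z)\quad(z\ne0).
\]
The function $\rho$ is comparable to $|z|$, and~\eqref{eq:sep} gives
\begin{equation}\label{eq:sep2}
 \dpr{A,\Gamma(z)}\le h(A)\quad\text{for all }A,\qquad \dpr{A_0,\Psi(z)}\le2\theta\rho(z).
\end{equation}
Below, $C$ denotes constants that depend only on $H$, $\theta$ and $u$.

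\step{Step~1: A Kato-type inequality.}
The image of $\Gamma$ is a smooth closed curve, whose tangent vectors have positive determinant because $k<1$. Parametrize it as $\Gamma(s)$, $s\in\R/\ell\mathbb{Z}$, with $\det\Gamma'=1$. Then $(\rho,s)$ are smooth coordinates on $\R^2\setminus\{0\}$. Since $\det\Gamma=1$, the matrix
\[
 I_s:=\cof\bigl(\Gamma(s)^{-1}\Gamma'(s)\bigr)
\]
has trace $0$ and determinant $1$, so that $I_s^2=-\Id$. Consequently, for a sign $\varsigma$ that does not depend on $s$,
\[
 (\xi,\xi')_s:=\varsigma\,\xi\wedge I_s\xi'
\]
is a scalar product on $\R^2$. It satisfies $(I_s\xi,I_s\xi')_s=(\xi,\xi')_s$ and $(\xi,I_s\xi')_s=-\varsigma\,\xi\wedge\xi'$. For $z\neq0$ define the symmetric positive definite matrix $g(z)$, which depends only on $s$, by
\[
 g(z)(\cof\Gamma)\xi\cdot(\cof\Gamma)\xi'=(\xi,\xi')_s.
\]

Let $\eta\colon[0,\infty)\to[0,1]$ be smooth, nondecreasing, zero near $0$ and constant near $\infty$. We claim that for every $\psi\in\Wrm^{1,2}(\T;\R^2)$,
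\begin{equation}\label{eq:kato}
 \int_{\{\psi\neq0\}} g(\psi)\,\Dcal[\Psi(\psi)]\cdot\Dcal\bigl[\eta(\rho(\psi))\Gamma(\psi)\bigr]\ge0.
\end{equation}
Write $\rho,s$ for $\rho(\psi),s(\psi)$. On $\{\psi\ne0\}$ the chain rule and the identity $\cof\Gamma'=(\cof\Gamma)I_s$ yield
\[
 \Dcal[\rho\Gamma]=(\cof\Gamma)(\nabla\rho+\rho I_s\nabla s),\qquad
 \Dcal[\eta\Gamma]=(\cof\Gamma)(\eta'\nabla\rho+\eta I_s\nabla s).
\]
The integrand in~\eqref{eq:kato} therefore equals
\[
 \eta'\,(\nabla\rho,\nabla\rho)_s+\rho\eta\,(\nabla s,\nabla s)_s-\varsigma(\eta+\rho\eta')\,\nabla\rho\wedge\nabla s.
\]
The first two terms are nonnegative. The third has the form $b(\psi)\det D\psi$, where $b$ is bounded, continuous and zero near the origin. Its integral vanishes by~\eqref{eq:degree}, and~\eqref{eq:kato} follows.

\step{Step~2: The regularized problem.}
For $\eps\in(0,1)$ let $\chi:=\min\{\rho/\eps,1\}$ and $\vartheta:=\min\{(\rho/\eps-1)_+,1\}$, and define on $\R^2$
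\[
 g_\eps:=\chi g+(1-\chi)\Id,\qquad m_\eps:=\chi\,DH^T,\qquad G_\eps:=\vartheta\,\Gamma.
\]
These functions are continuous and bounded uniformly in $\eps$. Moreover, $g_\eps$ is uniformly positive definite and $m_\eps$ has operator norm at most $k$. We look for $\psi\in\Wrm^{1,2}(\T;\R^2)$ and $v\in A_0x+\Wrm^{1,2}(\T;\R^2)$ such that
\begin{align}
 u-v&=-g_\eps(\psi)\,\Dcal[\Psi(\psi)],\label{eq:sys1}\\
 z\bigl(Dv-G_\eps(\psi)\bigr)&=m_\eps(\psi)\,w\bigl(Dv-G_\eps(\psi)\bigr).\label{eq:sys2}
\end{align}
Suppose that a matrix $V$ satisfies~\eqref{eq:sys2} in place of $Dv$. Then $\det(V-G_\eps)\le0$. Where $\rho(\psi)\ge\eps$, Euler's identity $DH(\psi)\psi=H(\psi)$ gives $\dpr{V-G_\eps,\Psi(\psi)}=0$, and elsewhere $G_\eps=0$. Therefore
\begin{equation}\label{eq:point}
 \det V=\det G_\eps+\det(V-G_\eps)\le1,\qquad
 \dpr{V,\Gamma(\psi)}=2\ \text{ if }\rho(\psi)\ge2\eps.
\end{equation}

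\step{Step~3: Existence and bounds.}
We define a map $\mathcal{T}$ of $\Lrm^2(\T;\R^2)$ into itself. Given $\tilde\psi$, evaluate $g_\eps,m_\eps,G_\eps$ at $\tilde\psi$. First find $\beta\in\R^2$ and $\varphi\in\Wrm^{1,2}(\T;\R^2)$ with mean zero such that
\[
 V:=A_0+(\beta,0)+D\varphi\qquad\text{satisfies}\qquad z(V-G_\eps)=m_\eps\,w(V-G_\eps).
\]
By Fourier series, the pairs $(\beta,\varphi)$ correspond bijectively to the functions $\zeta=\beta+z(D\varphi)\in\Lrm^2$, and $w(D\varphi)=\mathcal{S}\zeta$ for a linear operator $\mathcal{S}$ of norm $1$. The equation reads
\[
 \zeta=m_\eps\bigl(\mathcal{S}\zeta+w(A_0-G_\eps)\bigr)-z(A_0-G_\eps).
\]
By the contraction principle it has a unique solution, and $|\beta|+\|\varphi\|_{\Wrm^{1,2}}\le C$. By dominated convergence, $\zeta$ depends continuously on $\tilde\psi$.

Next put $v:=A_0x+\varphi+v_0$, with the unique $v_0\in\R^2$ for which $f:=-g_\eps^{-1}(u-v)$ has mean zero. Then $|v_0|+\|f\|_{\Lrm^2}\le C$. Finally, let $\psi=\mathcal{T}\tilde\psi$ be the solution of
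\[
 \Dcal[\Psi(\psi)]=f,\qquad \int\psi=\int\tilde\psi-\beta.
\]
In view of~\eqref{eq:D}, this problem can be written as
\[
 \psi=\int\tilde\psi-\beta+(\partial_1+\mathrm{i}\partial_2)^{-1}f+\mathcal{S}'H(\psi),
\]
where $\mathcal{S}'$ is a Fourier multiplier of norm $1$ that annihilates constants. This is again a contraction in $\Lrm^2$, so there is a unique solution, and it depends continuously on the data. Comparing $\psi$ with its translates we get $\|D\psi\|_{\Lrm^2}\le(1-k)^{-1}\|f\|_{\Lrm^2}\le C$. Thus $\mathcal{T}$ is continuous and compact.

Suppose that $\psi=\sigma\mathcal{T}\psi$ with $\sigma\in(0,1]$. Then $\|D\psi\|_{\Lrm^2}\le C$ and $(1-\sigma)\int\psi=-\sigma\beta$. Hence
\[
 \int\dpr{(\beta,0),\Psi(\psi)}=2\beta\cdot\int\psi\le0,\qquad
 \int\dpr{D\varphi,\Psi(\psi)}=-\int\varphi\cdot\Dcal[\Psi(\psi)]\le C.
\]
By~\eqref{eq:point} we have $\dpr{V,\Psi(\psi)}=2\rho(\psi)$ where $\rho(\psi)\ge2\eps$, and elsewhere $\Psi(\psi)$ is bounded. With~\eqref{eq:sep2} we conclude that
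\[
 2\int\rho(\psi)\le C+\int\dpr{V,\Psi(\psi)}\le C+2\theta\int\rho(\psi).
\]
As $\theta<1$, it follows that $\|\psi\|_{\Wrm^{1,2}}\le C$. By Schaefer's theorem, $\mathcal{T}$ has a fixed point $\psi_\eps$. At a fixed point $\beta=0$, so $\psi_\eps$ and the corresponding map $v_\eps$ solve~\eqref{eq:sys1} and~\eqref{eq:sys2}. Both $\psi_\eps$ and $v_\eps-A_0x$ are bounded in $\Wrm^{1,2}$, uniformly in $\eps$.

\step{Step~4: Passage to the limit.}
Along a sequence $\eps\to0$ we have $\psi_\eps\to\psi$ and $v_\eps\to v$ weakly in $\Wrm^{1,2}$, strongly in $\Lrm^2$ and almost everywhere. Set $U:=\{\psi\ne0\}$. Jacobians converge in the sense of distributions, so~\eqref{eq:point} gives $\det Dv\le1$.

We have $\Psi(\psi_\eps)\rightharpoonup\Psi(\psi)$ in $\Wrm^{1,2}$, and the gradient of $\Psi(\psi)$ vanishes almost everywhere outside $U$. By~\eqref{eq:sys1},
\[
 \int_{\T\setminus U}g_\eps(\psi_\eps)^{-1}(u-v_\eps)\cdot(u-v)=-\int_{\T\setminus U}\Dcal[\Psi(\psi_\eps)]\cdot(u-v)\to0.
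\]
The left-hand side is at least $c\int_{\T\setminus U}|u-v|^2-o(1)$ with $c>0$. So $u=v$, and then also $Du=Dv$, almost everywhere outside $U$.

Finally, let $\eta$ be as in Step~1 and let $\eps$ be so small that $\eta=0$ on $[0,2\eps]$. Multiply~\eqref{eq:sys1} by $-\Dcal[\eta(\rho(\psi_\eps))\Gamma(\psi_\eps)]$ and integrate. Since $g_\eps=g$ wherever this factor is nonzero, \eqref{eq:kato} gives
\[
 0\le\int\eta(\rho(\psi_\eps))\dpr{Du-Dv_\eps,\Gamma(\psi_\eps)}\le\int\eta(\rho(\psi_\eps))\bigl(h(Du)-2\bigr),
\]
where the second inequality comes from~\eqref{eq:sep2} and~\eqref{eq:point}. Let first $\eps\to0$, and then let $\eta$ tend to the indicator function of $(0,\infty)$. This yields $\int_U(h(Du)-2)\ge0$.
\end{proof}

\subsection{Jensen-type inequalities}
For $x\ge0$ and $D\le x^2$ let
\[
 M(x,D):=\begin{cases}D-2x+1&\text{if }x+\sqrt{x^2-D}>1,\\0&\text{otherwise.}\end{cases}
\]
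With $y=\sqrt{x^2-D}$ we have $D-2x+1=(x+y-1)(x-y-1)$. This shows that $M$ is continuous and nonincreasing in $x$, and that
\begin{equation}\label{eq:M}
 M(x,D)\le D-2x+1,\qquad M(x,D)\le0\quad\text{if }D\le1.
\end{equation}

\begin{corollary}\label{cor:jensen}
If $h$ is admissible, $\nu\in\GY$ and $h([\nu])<2$, then
\[
 \int M\bigl(\tfrac12h(A),\det A\bigr)\dd\nu(A)\le0.
\]
\end{corollary}

\begin{proof}
The integrand is continuous with at most quadratic growth, and the condition on $[\nu]$ is open. We may thus assume that $\nu$ is the distribution of $Du$, with $u-[\nu]x$ periodic. Replacing $h$ by $h+\delta|\cdot|$ and letting $\delta\to0$ at the end, we may also assume that $h$ is strictly admissible. Take $v$ and $U$ from Proposition~\ref{prop:trunc}. Outside $U$ we have $\det Du=\det Dv\le1$. Since $\int\det Du=\int\det Dv$, it follows that $\int_U\det Du=\int_U\det Dv\le|U|$. By~\eqref{eq:M},
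\[
 \int M\bigl(\tfrac12h(Du),\det Du\bigr)\le\int_U\bigl(\det Du-h(Du)+1\bigr)\le0.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sc:proof}

Throughout this section $R=R(K)$.

\subsection{The BMO bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
Adding a multiple of $J$, we may assume that $\int\omega\dd\nu=0$. Then $[\nu]=\int e\dd\nu\in\conv K$, and~\eqref{eq:null} gives
\[
 \int\omega^2\dd\nu=\det[\nu]-\int\det e\dd\nu\le R^2.
\]
We will show that for all $t>0$ and $R'>R$,
\begin{equation}\label{eq:goal}
 \int(\omega-t+R')_+(\omega-t-R')\dd\nu\le0.
\end{equation}
Letting $R'\downarrow R$, we then obtain~\eqref{eq:tails} with the upper sign for $\psi=\omega_\nu^*$ and $\tau>-R$, and by continuity for $\tau=-R$. The lower sign follows by applying the map $A\mapsto-A$, since $R(-K)=R(K)$. Lemma~\ref{lem:bmo} then finishes the proof.

\step{Step~1: An admissible function.}
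By the weak compactness of probability measures, there is a compact neighborhood $K'\subset\Ms$ of $K$ with $R(K')<R'$. For small $\eps>0$ let
\[
 \Ncal_\eps:=\biggl\{\frac{J+\eps e}{\sqrt{1+\eps^2\det e}}\ :\ e\in K'\biggr\},\qquad D_\eps:=1+\eps^2R'^2.
\]
The matrices in $\Ncal_\eps$ have determinant $1$. If $B$ is their average with respect to a probability measure $\mu$ on $K'$, then, uniformly in $\mu$,
\[
 \omega(B)=1-\frac{\eps^2}2\int\det e\dd\mu+O(\eps^4),\qquad e(B)=\eps\int e\dd\mu+O(\eps^3).
\]
For small $\eps$ we therefore have $|B|\le2$ and
\[
 \det B\le1+\eps^2R(K')^2+O(\eps^4)\le D_\eps.
\]
If also $|B'|\le1$ and $\sigma\in[0,1]$, then
\[
 \det\bigl((1-\sigma)B+\sigma B'\bigr)\le(1-\sigma)^2D_\eps+2\sigma(1-\sigma)+\sigma^2\le D_\eps.
\]
So $\det\le D_\eps$ on the convex hull of $\Ncal_\eps$ and the closed unit ball. Let $h_\eps$ be $2\sqrt{D_\eps}$ times the Minkowski functional of this convex hull. Then $h_\eps$ is admissible, $h_\eps\le4|\cdot|$, and
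\begin{equation}\label{eq:heps}
 h_\eps(B)\le2\sqrt{D_\eps\det B}\qquad\text{if $B$ is a positive multiple of an element of }\Ncal_\eps.
\end{equation}

\step{Step~2: Linearization.}
Consider the image of $\nu$ under
\[
 A\mapsto B_\eps(A):=\frac{J+\eps A}{1+\eps t}.
\]
By~\eqref{eq:heps} and convexity, $h_\eps(J+\eps[\nu])\le2+O(\eps^2)$. As $t>0$, we get $h_\eps(B_\eps([\nu]))<2$ for small $\eps$. Corollary~\ref{cor:jensen} yields
\begin{equation}\label{eq:Meps}
 \int M_\eps\dd\nu\le0,\qquad\text{where}\quad M_\eps:=\eps^{-2}M\bigl(\tfrac12h_\eps(B_\eps),\det B_\eps\bigr).
\end{equation}
Choose $\delta\in(0,1/2)$ such that $e/(1+\sigma)\in K'$ whenever $e\in K$ and $|\sigma|\le\delta$. Where $\eps|\omega|>\delta$, we have $|M_\eps|\le C\eps^{-2}(1+|B_\eps|^2)\le C'\omega^2$, with $C'$ independent of $\eps$. The contribution of this set to~\eqref{eq:Meps} thus tends to zero.

Where $\eps|\omega|\le\delta$, estimate~\eqref{eq:heps} applies to $B_\eps$. Put $r:=\sqrt{\det B_\eps}$ and $r_\pm:=\sqrt{D_\eps}\pm\eps R'$, so that $r_+r_-=1$. Since $M$ is nonincreasing in its first argument,
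\[
 M_\eps\ge\eps^{-2}M\bigl(\sqrt{D_\eps}\,r,r^2\bigr)=\eps^{-2}(r-r_-)_+(r-r_+)\ge-R'^2.
\]
For fixed $A$ we have $r=1+\eps(\omega-t)+O(\eps^2)$ and $r_\pm=1\pm\eps R'+O(\eps^2)$. Fatou's lemma now turns~\eqref{eq:Meps} into~\eqref{eq:goal}.
\end{proof}

\subsection{The extremal laminate}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
If $R=0$, a Dirac mass at a point of $K$ will do, so let $R>0$. The functional in~\eqref{eq:R} depends on only four moments of $\mu$. By Carath\'eodory's theorem it has a maximizer $\mu=\sum_{i=1}^m\mu_i\delta_{e_i}$ with $\mu_i>0$. Let $\bar e$ be its mean. Varying $\mu$ in the direction of $\delta_e$ gives
\[
 -\det(e-\bar e)\le R^2\qquad\text{for all }e\in K.
\]
The $\mu$-average of the left-hand side is $R^2$, so equality holds at each $e_i$. Consequently, the matrices
\[
 X_i:=e_i-\bar e-RJ
\]
have rank one, and $\sum_i\mu_iX_i=-RJ$.

Fix $\delta>0$ and start from a unit mass at $\bar e$, which we call active. A \emph{round} consists of $m$ splittings. In the $i$-th one, the active atom at $A$ is split into an atom at $A+X_i$, which receives the fraction $\delta\mu_i/(1+\delta\mu_i)$ of the mass and is not split again, and a new active atom at $A-\delta\mu_iX_i$. After $n$ rounds the active atom is at $\bar e+n\delta RJ$ and has mass $q^n$, where
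\[
 q=\prod_i(1+\delta\mu_i)^{-1}=\exp\bigl(-\delta+O(\delta^2)\bigr).
\]
The next round deposits, for each $i$, the mass $\delta\mu_iq^n(1+O(\delta))$ at $e_i+R(n\delta-1)J+O(\delta)$. Stop after $\lceil\delta^{-2}\rceil$ rounds. As $\delta\to0$, these laminates have uniformly exponential tails and converge to
\[
 \nu=\sum_i\mu_i\int_0^\infty\delta_{e_i+R(t-1)J}\,\exp(-t)\dd t\ \in\ \Lam(K).
\]
This measure has the stated $\omega_\nu^*$, whose variance on $(0,1)$ is $R^2$. In view of~(i), its BMO-norm equals $R$.
\end{proof}

\subsection{Sufficiency for isotropic sets}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(iii)]
Necessity is part~(i). For sufficiency we may assume that $R>0$ and, after scaling, that $R=1$. Write strains as $e=(\tau,Y)$ with $\tau\in\R$ and $Y\in\R^2$, so that $\det e=\tau^2-|Y|^2$. The functional in~\eqref{eq:R} is the variance of $Y$ minus the variance of $\tau$, and isotropy means that $K$ is invariant under rotations of $Y$. Hence $R=\max_K|Y|$, and $K$ contains a circle $\{(\tau_0,Y):|Y|=1\}$.

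\step{Step~1: A good splitting point.}
Let $\psi$ be a nonconstant nondecreasing step function on an interval $I$, with variance at most $1$ on every subinterval. Denote its mean by $x$ and its variance by $1-s^2$, where $s\in[0,1)$. An interior point $\xi$ divides $I$ into a left and a right part, with means $x+d_\mp$ and variances $1-s_\mp^2$, where $d_-<0<d_+$. The three pairs formed by the first and second moments on $I$ and on its two parts are collinear. This means that
\begin{equation}\label{eq:split}
 s_\pm^2=s^2+2\lambda d_\pm+d_\pm^2
\end{equation}
for one number $\lambda=\lambda(\xi)$. The function $\lambda$ is continuous. It is constant while $\xi$ stays in the first step of $\psi$, and likewise in the last step.

We claim that $|\lambda(\xi)|\le s$ for some $\xi$. Otherwise, by continuity and symmetry, we may assume that $\lambda<-s$ throughout. Note that $d_+\to0$ as $\xi$ approaches the left end of $I$, near which $\lambda$ is constant. If $s=0$, then~\eqref{eq:split} makes $s_+^2$ negative there, which is absurd. If $s>0$, then $0\le s_+^2<(s-d_+)^2$. So $d_+$ never equals $s$, and thus $0<d_+<s$ for all $\xi$. For $\xi$ in the last step we have $s_+=1$, and we arrive at the contradiction $1<(s-d_+)^2<1$.

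If the point $\xi$ so found lies inside the first or the last step, we move it to the inner end of that step. Then $\psi$ takes fewer values on each of the two parts than on $I$.

\step{Step~2: Lifting to matrices.}
We show by induction on the number of values of $\psi$ that, whenever $|Y|=s$, there is a laminate of finite order with barycenter $(\tau_0,Y)+xJ$, with strains on the circle, and with rotation distributed like $\psi$.

If $\psi$ is constant, then $s=1$ and a Dirac mass suffices. Otherwise take $\xi$ from Step~1. As $|\lambda|\le|Y|$, there is a unit vector $n$ with $Y\cdot n=\lambda$. Split the barycenter, in the proportions in which $\xi$ divides $I$, into
\[
 (\tau_0,Y+d_\pm n)+(x+d_\pm)J.
\]
The difference of these matrices is a multiple of $(0,n)+J$, which has rank one. By~\eqref{eq:split} we have $|Y+d_\pm n|=s_\pm$, so the induction hypothesis applies to both parts.

\step{Step~3: Approximation.}
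Truncating a function does not increase its BMO-norm, and a uniform perturbation of size $\delta$ increases it by at most $\delta$. Hence every nondecreasing $\psi$ with $\|\psi\|_{\BMO}\le1$ is an $\Lrm^2$-limit of nondecreasing step functions with the same bound, obtained by truncating, rounding and dividing by $1+\delta$. The corresponding laminates have strains in $K$, and their rotations converge in distribution together with the second moments. A subsequence therefore converges to some $\nu\in\Lam(K)$ with $\omega_\nu^*=\psi$.
\end{proof}

\section{Korn inequalities for arbitrary norms}\label{sc:korn}

We now apply Corollary~\ref{cor:jensen} at the other end of the Lebesgue scale. Let $N$ be any norm on $\Ms$, for instance the dissipation potential of an anisotropic plastic material. With $a\odot b:=(a\otimes b+b\otimes a)/2$, set
\[
 \gamma_N:=\max_{a,b\ne0}\frac{|a\wedge b|}{2N(a\odot b)}.
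\]
The matrices $a\odot b$ are precisely the strains with nonpositive determinant, and $\det(a\odot b)=-|a\wedge b|^2/4$. Therefore
\begin{equation}\label{eq:gamma}
 -\det e\le\gamma_N^2N(e)^2\qquad\text{for all }e\in\Ms.
\end{equation}
By~\cite[Theorem~7.4]{ACDM}, every $u\in\BD(\R^2)$ is differentiable in the $\Lrm^1$-sense almost everywhere. We denote this derivative by $\nabla u$, and the total variation of the symmetric derivative $Eu$ with respect to $N$ by $|Eu|_N$.

\begin{theorem}\label{thm:korn}
For every compactly supported $u\in\BD(\R^2)$ and every $t>0$,
\begin{equation}\label{eq:weak}
 t\,\bigl|\{|\omega(\nabla u)|>t\}\bigr|\le2\gamma_N\,|Eu|_N(\R^2).
\end{equation}
For $1<p\le2$ and $u\in\Wrm^{1,p}(\R^2;\R^2)$,
\begin{equation}\label{eq:Lp}
 \|\omega(Du)\|_{\Lrm^p}\le\frac{\gamma_N}{p-1}\,\|N(e(Du))\|_{\Lrm^p}.
\end{equation}
Both constants are optimal for every norm $N$.
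\end{theorem}

\begin{proof}
\textit{Step~1: The basic inequality.}
For $x,y\ge0$ let
\[
 L(x,y):=x^2-y^2-M(x,x^2-y^2)=\begin{cases}x^2-y^2&\text{if }x+y\le1,\\2x-1&\text{otherwise,}\end{cases}
\]
and note that $L$ is nonincreasing in $y$. Let $P=\mathrm{diag}(1,-1)$. Since $\det B=-\det PB\le-\det e(PB)$, the function $h(B):=2\gamma_NN(e(PB))$ is admissible by~\eqref{eq:gamma}.

Let $u\in\mathrm{C}_c^\infty(\R^2;\R^2)$. After rescaling, its support lies in the unit square, and we may apply Corollary~\ref{cor:jensen} to the distribution of $PDu$, which has barycenter $0$. Put $f:=\gamma_NN(e(Du))$ and $\omega:=\omega(Du)$. As $\int\det Du=0$, we obtain
\[
 \int_{\R^2}L\Bigl(f,\sqrt{f^2+\det Du}\Bigr)\ge0.
\]
By~\eqref{eq:gamma}, $f^2+\det Du\ge\omega^2$. Applying this to $u/t$ we get
\begin{equation}\label{eq:L}
 \int_{\R^2}L\bigl(f/t,|\omega|/t\bigr)\ge0\qquad\text{for all }t>0.
\end{equation}

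\step{Step~2: The upper bounds.}
We have $L(x,y)\le2x$ everywhere and $L(x,y)=2x-1$ for $y>1$. So~\eqref{eq:L} gives~\eqref{eq:weak} for smooth $u$. In general, mollification does not increase $|Eu|_N(\R^2)$, and the gradients of the mollifications converge to $\nabla u$ at every point of $\Lrm^1$-differentiability. Fatou's lemma then yields~\eqref{eq:weak}.

For $1<p<2$ we use the identity of Baernstein \& Montgomery-Smith~\cite{BMS}, which is checked by direct integration,
\[
 \int_0^\infty L\Bigl(\frac xt,\frac yt\Bigr)t^{p-1}\dd t=\frac2{p(2-p)}\Bigl(\frac x{p-1}-y\Bigr)(x+y)^{p-1},
\]
and Burkholder's inequality~\cite{Burkholder91}
\[
 p^{2-p}\Bigl(\frac x{p-1}-y\Bigr)(x+y)^{p-1}\le\Bigl(\frac x{p-1}\Bigr)^p-y^p,\qquad x,y\ge0.
\]
Integrating~\eqref{eq:L} against $t^{p-1}\dd t$ gives~\eqref{eq:Lp} for smooth compactly supported $u$, and then for all $u$ by density. For $p=2$ we simply have $\int_{\R^2}\omega^2=-\int_{\R^2}\det e(Du)\le\int_{\R^2} f^2$.

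\step{Step~3: Optimality.}
Let $a,b$ attain $\gamma_N$, normalized so that $|a\wedge b|=2$. Let $(f_n)_{n\le m}$ be a real martingale on a finite probability space, and let $(g_n)$ be a transform of it with increments $g_{n+1}-g_n=\pm(f_{n+1}-f_n)$, where the signs are deterministic and $f_0=g_0=0$. The increments of
\[
 A_n:=\frac{f_n+g_n}2\,a\otimes b+\frac{f_n-g_n}2\,b\otimes a
\]
are at each step multiples of $a\otimes b$ or multiples of $b\otimes a$. Hence the distribution of $A_m$ is a laminate of finite order with barycenter $0$, and
\[
 \gamma_NN(e(A_m))=|f_m|,\qquad|\omega(A_m)|=|g_m|.
\]
By Burkholder's theorems~\cite{Burkholder84,Burkholder91}, the constants in
\[
 t\,\mathbb{P}(|g_m|>t)\le2\|f_m\|_{\Lrm^1},\qquad\|g_m\|_{\Lrm^p}\le\frac1{p-1}\|f_m\|_{\Lrm^p}
\]
are the best possible for such pairs. Laminates of finite order with barycenter $0$ are generated by uniformly Lipschitz, compactly supported maps. So the constants in~\eqref{eq:weak} and~\eqref{eq:Lp} cannot be lowered.
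\end{proof}

\end{document}
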